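# A short proof of Labutin's critical regularity theorem, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labutin proved by Littlewood–Paley theory that solutions of an elliptic pseudodifferential equation $Lu+P(VQu)=0$ with a critically integrable potential $V$ gain some integrability. We give a proof of about one page. The function $|VQu|$ satisfies a pointwise Riesz potential inequality. One application of the triangle inequality localizes it, and a geometric series finishes the proof. The same argument gives the optimal range of exponents.

## 1. Introduction

Let $M$ be a smooth paracompact $n$-manifold and let $X\subset M$ be open. We write $\Psi^k(M)$ for the pseudodifferential operators of order $k$ and type $(1,0)$, and $W^{s,p}$ for the Sobolev (Bessel potential) spaces. Throughout,
$$L\in\Psi^\alpha(M)\ \text{is elliptic},\qquad P\in\Psi^\beta(M),\qquad Q\in\Psi^\gamma(M),$$
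and $u$ is a distribution on $M$ solving
$$Lu+P(VQu)=0. \tag{1}$$
We assume $m:=\alpha-\beta-\gamma>0$ and put $q=n/m$.

**Theorem A** (Labutin [L2, Theorem 1.1]). *Let $\alpha,\beta,\gamma\ge0$, $V\in L^q(X)$ and $u\in W^{s,p}(X)$, where*
$$\gamma\le s\le\alpha-\beta,\qquad \gamma>s-\frac np>\alpha-\beta-n. \tag{2}$$
*Then there is $\varepsilon=\varepsilon(n,\alpha,\beta,\gamma,s,p)>0$ such that $u\in W^{s,p+\varepsilon}(X')$ for every $X'\Subset X$.*

We prove the following stronger statement, in which $\alpha,\beta,\gamma$ may have any signs.

**Theorem B.** *Let $V\in L^q_{\rm loc}(X)$.*

1. *Suppose that $m<n$, $Qu\in L^1_{\rm loc}(X)$, and $VQu\in L^r_{\rm loc}(X)$ for some $r>1$. Then*
$$VQu\in L^t_{\rm loc}(X)\quad\text{and}\quad u\in W^{\alpha-\beta,t}_{\rm loc}(X)\qquad\text{for all }1<t<q.$$
2. *Suppose that $u\in W^{s,p}_{\rm loc}(X)$ and that (2) holds. Put $p^*=n/(s-\gamma)$, with $p^*=\infty$ if $s=\gamma$. Then*
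$$u\in W^{s,\tilde p}_{\rm loc}(X)\qquad\text{for all } p\le\tilde p<p^*.$$

The inequality $\gamma>s-n/p$ says that $p<p^*$. So Theorem A follows from part 2, for instance with $\varepsilon=\min\{1,(p^*-p)/2\}$. Section 4 shows that the conditions $r>1$, $t<q$ and $\tilde p<p^*$ are sharp.

### Previous work

The only proof of Theorem A in full generality that I have found in the literature is the original one. It uses commutator estimates for Littlewood–Paley projections, a preliminary change of Sobolev exponents, estimates in four frequency interaction zones with several subcases, and an iteration lemma for sequences from [L1]. It does not identify the optimal $\varepsilon$.

Shorter arguments are known in special cases.

- Brezis and Kato [BK] treated $-\Delta+V$ by Moser's method.
- Uhlenbeck and Viaclovsky [UV] and Djadli, Hebey and Ledoux [DHL] treated higher-order differential operators, using unique solvability of an auxiliary elliptic problem.
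- Y. Y. Li [Li, Theorem 1.3] proved local higher integrability for integral inequalities with a Riesz kernel. As noted in [L1], this covers $(-\Delta)^{\alpha/2}+V$. Hang [Ha, Proposition 2.1] proved a nonlinear variant. Both proofs solve a sequence of approximate equations, obtain an a priori estimate by iterating over radii, and pass to the limit.
- For equations in the global form $g=Ag+h$, it suffices that $A$ be a contraction on two spaces at once. This is the "regularity lifting" of Chen and Li [CL].

### What is new

The proof below has two ideas, followed by a standard geometric series.

First, we take $f=VQu$ as the unknown. The three operators then merge into one operator of order $-m$, and only the size of its kernel matters. So the integral equation approach needs no special structure of $L$, $P$ or $Q$.

Second, we localize to a ball $B$ with the weight $\operatorname{dist}(x,\mathbb R^n\setminus B)^{n-m}$. Its exponent cancels the singularity of the kernel, and the localization error is a *constant*; see (4). This is the simplification over what existing methods would give after the first step. Sharp cutoffs, as in [Li, Ha], lead to the iteration over radii and the approximation scheme. Smooth cutoffs combined with regularity lifting lead to a commutator, which gains one derivative and so calls for a bootstrap to reach the full range. We need none of these, and we use no result of [L1, L2, Li, Ha, CL].

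The geometric series is the contraction idea of [UV, Li, CL]. Distance weights are a classical device in interior Schauder estimates [GT, Chapters 4 and 6]. I have not found them used in this way for the present problem.

## 2. Standard tools

For $0<m<n$ put
$$\lambda=n-m,\qquad Ig(x)=\int_{\mathbb R^n}\frac{g(y)}{|x-y|^{\lambda}}\,dy .$$
We use four textbook facts. None of them involves a rough coefficient.

**(T1) Calculus** [Hö, §18.1]. Every pseudodifferential operator is the sum of a properly supported one and one with a smooth kernel. Properly supported operators act on $\mathcal D'(M)$, do not enlarge singular supports, and compose with addition of orders. If $L\in\Psi^\alpha$ is elliptic and properly supported, there is a properly supported $E\in\Psi^{-\alpha}$ such that $EL-\mathrm{Id}$ has a smooth kernel.

**(T2) Sobolev spaces** [S2, Ch. VI, §5], [S1, Ch. V]. Let $1<\tau<\infty$. If $S\in\Psi^k$ is properly supported and $v\in\mathcal D'(M)$ lies in $W^{\sigma,\tau}_{\rm loc}(X)$, then $Sv\in W^{\sigma-k,\tau}_{\rm loc}(X)$. Also $W^{\sigma,\tau}(\mathbb R^n)\subset W^{\sigma-d,\tilde\tau}(\mathbb R^n)$ if $d\ge0$ and $1/\tilde\tau=1/\tau-d/n>0$.

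**(T3) Hardy–Littlewood–Sobolev inequality** [S1, Ch. V, Theorem 1]. If $1<\tau<q$ and $1/\tilde\tau=1/\tau-1/q$, then $\|Ig\|_{\tilde\tau}\le C_\tau\|g\|_\tau$.

**(T4) Kernel bound** [S2, Ch. VI, §4]. Let $T\in\Psi^{-m}$ with $0<m<n$, and let $K$ be a compact subset of a coordinate patch. Then $|T\varphi|\le C\,I|\varphi|$ a.e. on $K$ for every $\varphi\in L^1$ supported in $K$. The short proof is recalled in the Appendix.

**Meaning of the equation.** As in [L2], equation (1) presupposes that $Lu$, $Qu$, $f=VQu$ and $Pf$ are defined as distributions on $M$. On $X$, $f$ is the pointwise product. When an operator $S$ is not properly supported, we use only the pseudolocality that is also used in [L2, §3, Step 1]: for $\chi\in C_c^\infty(M)$, the distribution $Sv-S(\chi v)$ is smooth in the interior of $\{\chi=1\}$. By (T1), replacing $S$ by its properly supported part then changes $Sv$ by a smooth function.

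## 3. The proof

**Lemma.** *Let $0<m<n$, let $U\subset\mathbb R^n$ be open, and let $0\le V\in L^q(U)$. Suppose that $0\le F\in L^1(\mathbb R^n)\cap L^r(\mathbb R^n)$ for some $r>1$, and that*
$$F\le V\,(1+IF)\quad\text{a.e. in }U. \tag{3}$$
*Then $F\in L^t_{\rm loc}(U)$ for every $1<t<q$.*

*Proof.* Decreasing $r$, we may assume $1<r<q$. Let $B\subset U$ be an open ball of radius at most $1$, centred at a given point of $U$. Put
$$\eta(x)=\operatorname{dist}(x,\mathbb R^n\setminus B)^{\lambda},\qquad\text{so that }0\le\eta\le\mathbf 1_B .$$
The triangle inequality gives $\eta(x)\le2^\lambda\big(\eta(y)+|x-y|^\lambda\big)$. Multiply by $F(y)|x-y|^{-\lambda}$ and integrate in $y$:
$$\eta\, IF\le 2^\lambda I(\eta F)+2^\lambda\|F\|_1 . \tag{4}$$
By (3) and (4), the function $g=\eta F\in L^r$ satisfies
$$g\le Ag+h\quad\text{a.e. in }\mathbb R^n, \tag{5}$$
where
$$A\varphi=2^\lambda\mathbf 1_BV\,I\varphi,\qquad h=\big(1+2^\lambda\|F\|_1\big)\mathbf 1_BV .$$
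Note that $h\in L^t$, since $t<q$. By Hölder's inequality and (T3),
$$\|A\varphi\|_\tau\le2^\lambda C_\tau\|V\|_{L^q(B)}\|\varphi\|_\tau\qquad(1<\tau<q).$$
Choose $B$ so small that $A$ has norm at most $1/2$ on both $L^r$ and $L^t$. Since $A$ is linear and preserves order, (5) gives
$$g\le A^Ng+\sum_{j=0}^{\infty}A^jh\qquad\text{for every }N.$$
The series converges in $L^t$. The term $A^Ng$ tends to $0$ in $L^r$, hence a.e. along a subsequence. Therefore $g\in L^t$. As $\eta$ is bounded below near the centre of $B$, the function $F$ is in $L^t$ there. ∎

**Proof of Theorem B, part 1.** Put $w=Qu$ and $f=VQu$, and write $\equiv$ for equality modulo $C^\infty(M)$. Keeping $w$ and $f$ fixed, replace $L,P,Q$ by their properly supported parts. Then $Lu\equiv-Pf$ and $w\equiv Qu$. With $E$ from (T1),
$$u\equiv-EPf,\qquad w\equiv Tf,\qquad\text{where } T=-QEP\in\Psi^{-m}. \tag{6}$$

Let $\Omega\subset X$ be a coordinate patch and $U\Subset\Omega$ a ball. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$, and put $F=|\chi f|\in L^1(\mathbb R^n)\cap L^r(\mathbb R^n)$. The distribution $w-T(\chi f)\equiv T((1-\chi)f)$ is smooth near $\overline U$, hence bounded on $U$. So (T4) gives
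$$F=|V|\,|w|\le C|V|\,(1+IF)\quad\text{a.e. in }U.$$
Apply the Lemma with the potential $C|V|$. Since such balls $U$ cover $X$, we get $f\in L^t_{\rm loc}(X)$ for all $1<t<q$. As $EP\in\Psi^{\beta-\alpha}$, (6) and (T2) give $u\in W^{\alpha-\beta,t}_{\rm loc}(X)$. ∎

**Proof of Theorem B, part 2.** Put $d=\alpha-\beta-s\ge0$. The second condition in (2) reads
$$\frac{s-\gamma}{n}<\frac1p<1-\frac dn .$$
Hence $1<p<\infty$ and $m=(s-\gamma)+d<n$. By (T2),
$$Qu\in W^{s-\gamma,p}_{\rm loc}(X)\subset L^a_{\rm loc}(X),\qquad \frac1a=\frac1p-\frac{s-\gamma}n>0 .$$
By Hölder's inequality, $VQu\in L^r_{\rm loc}(X)$ with $1/r=1/a+1/q=1/p+d/n<1$. So part 1 applies.

Given $p\le\tilde p<p^*$, define $t$ by $1/t=1/\tilde p+d/n$. Then $1/q<1/t\le1/r<1$. Part 1 and (T2) give
$$u\in W^{\alpha-\beta,t}_{\rm loc}(X)\subset W^{s,\tilde p}_{\rm loc}(X).\qquad ∎$$

This completes the proof of Theorems A and B.

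## 4. Sharpness

The following examples adapt the classical logarithmic examples for the Laplacian. Let $0<m<n$, $M=X=\mathbb R^n$ and $\Lambda=(1-\Delta)^{1/2}$, and take $L=\Lambda^\alpha$, $P=\Lambda^\beta$, $Q=\Lambda^\gamma$.

**Proposition.**

(a) *There are $V\in L^q$ and a solution $u$ of (1) such that $u\in W^{s,p}$ for every pair $(s,p)$ satisfying (2), but $VQu\notin L^q_{\rm loc}$, $Qu\notin L^\infty_{\rm loc}$, and $u\notin W^{s,n/(s-\gamma)}_{\rm loc}$ for $\gamma<s\le\alpha-\beta$.*

(b) *There are $V\in L^q$ and a solution $u$ of (1) such that $Qu$ and $VQu$ are in $L^1$, but $VQu\notin L^r_{\rm loc}$ for any $r>1$.*

*Proof.* The operator $\Lambda^{-m}$ is convolution with a positive integrable kernel $G$, and $G(z)\ge c|z|^{-\lambda}$ for $|z|\le1$ [S1, Ch. V, §3]. Let $D=\{|x|<1/2\}$ and $\ell(x)=\log(1/|x|)$. Given $F\in L^1$ that is positive on $D$ and zero elsewhere, set
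$$u=\Lambda^{\beta-\alpha}F,\qquad w=Qu=G*F>0,\qquad V=-F/w .$$
Then $w\in L^1$, $VQu=-F$, and (1) holds. In both examples we shall have $|V|\le C|x|^{-m}\ell^{-1}\mathbf 1_D$. This implies $V\in L^q$, because $mq=n$ and $q>1$.

(a) Take $F=|x|^{-m}\ell\,\mathbf 1_D$. This function lies in $L^t$ for $1\le t<q$, but not in $L^q_{\rm loc}$. So $u\in W^{\alpha-\beta,t}$ for $1<t<q$, and by (T2), $u\in W^{s,p}$ whenever (2) holds. For $x\in D$ we have $w(x)\ge c\|F\|_1$ and
$$w(x)\ge c\int_{|x|<|y|<1/2}|y|^{-n}\ell(y)\,dy=c'\big(\ell(x)^2-\log^22\big).$$
Hence $w\ge c\,\ell^2$ on $D$. This gives the bound on $V$, and shows that $e^w$ is not integrable near $0$. In particular $w$ is unbounded there.

Let $\sigma=s-\gamma\in(0,m]$. If $u\in W^{s,n/\sigma}_{\rm loc}$, then $w\in W^{\sigma,n/\sigma}_{\rm loc}$. The Trudinger–Strichartz inequality [St] then says that $\exp(c|w|^{n/(n-\sigma)})$ is integrable near $0$ for some $c>0$. So $e^w$ is integrable near $0$, a contradiction.

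(b) Take $F=|x|^{-n}\ell^{-2}\mathbf 1_D$. This function lies in $L^1$, but in no $L^r_{\rm loc}$ with $r>1$. For $x\in D$,
$$w(x)\ge c|x|^{-\lambda}\int_{|y|<|x|}F(y)\,dy=c'|x|^{-\lambda}\ell(x)^{-1},$$
which gives the bound on $V$. ∎

## 5. Remarks

**Systems.** The proof applies unchanged to operators between vector bundles and matrix-valued $V$, with norms in place of absolute values. It uses only a left parametrix of $L$, so it also covers overdetermined elliptic systems.

**Li's theorem.** Inequality (4) also reduces the proof of [Li, Theorem 1.3] to a few lines. Let $B_R=\{|x|<R\}$ and $n/\lambda<a<b<\infty$. Suppose that $0\le V\in L^q(B_3)$ and $0\le v\in L^a(B_3)$, both extended by zero, satisfy $v\le I(Vv)+k$ on $B_2$ with $k\in L^b(B_2)$. Put $\eta=\operatorname{dist}(\cdot,\mathbb R^n\setminus B_2)^\lambda$ and $g=\eta v$. Then (4) with $F=Vv$ gives
$$g\le2^\lambda I(Vg)+2^\lambda\big(\|Vv\|_1+|k|\big)\mathbf 1_{B_2}.$$
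If $\|V\|_q$ is small, the map $g\mapsto2^\lambda I(Vg)$ has norm at most $1/2$ on $L^a$ and on $L^b$. The same geometric series, with Hölder's inequality for $\|Vv\|_1$, yields Li's estimate
$$\|v\|_{L^b(B_1)}\le C\big(\|v\|_{L^a(B_3)}+\|k\|_{L^b(B_2)}\big).$$

## Appendix: proof of (T4)

Multiply $T$ on both sides by a cutoff equal to $1$ near $K$. We may then assume that $T=a(x,D)$ on $\mathbb R^n$, with $|\partial_\xi^\nu a|\le C_\nu(1+|\xi|)^{-m-|\nu|}$. Fix a smooth $\theta$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The symbols $a_j=a\,\theta(\xi/j)$ obey the same bounds, uniformly in $j\ge1$. With $z=x-y\neq0$, their kernels are
$$k_j(x,y)=(2\pi)^{-n}\int e^{iz\cdot\xi}a_j(x,\xi)\,d\xi .$$
Split the integral using $1=\theta(|z|\xi)+(1-\theta(|z|\xi))$. In the second part, integrate by parts using $e^{iz\cdot\xi}=|z|^{-2n}(-\Delta_\xi)^ne^{iz\cdot\xi}$. This gives
$$|k_j(x,y)|\le C\int_{|\xi|\le2/|z|}|\xi|^{-m}\,d\xi+C|z|^{-2n}\int_{|\xi|\ge1/|z|}|\xi|^{-m-2n}\,d\xi\le C|z|^{m-n}.$$
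Letting $j\to\infty$ proves $|T\varphi|\le C\,I|\varphi|$ for $\varphi\in C_c^\infty$. The general case follows by mollification, since $I$ is continuous from $L^1$ to $L^1_{\rm loc}$. ∎
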